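\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\bd}{\mathrm{bdry}}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\title{Sharp Bounds and Exponential Slowdown\\ for the Mixed Moran Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\lambda$-mixed Moran process, mutants of fitness $r$ compete with residents of fitness $1$ on a connected undirected graph with $n$ vertices. A step follows the Birth--death rule with probability $\lambda$, and the death--Birth rule otherwise. Brewster, Huang, Mitzenmacher, and Nowak proved that for fixed $r>1$ and $p=\omega(\log n/n)$, the process on $G(n,p)$ has absorption time $O_r(n^4)$ and fixation probability $\Omega_r(n^{-2})$. They asked whether such bounds hold on all graphs.

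For $p\ge(1+\varepsilon)\ln n/n$, we find the order of the absorption time for every fixed $r$, every $\lambda$, and every initial set. Its worst case is $\Theta(n\log n)$ if $r\ne1$ and $\Theta(n^2)$ if $r=1$. For $r\ge1$ we also find the fixation probability up to a factor $1+o(1)$; for $r>1$ it is bounded away from zero. On almost regular graphs we prove the optimal time bound $O_r(n^2)$, under a weaker hypothesis on $r$ than was previously required.

For general graphs the answer to the question is negative. Polynomial bounds hold for all graphs and all fixed $r\ge1$ if and only if $\lambda\in\{0,1/2,1\}$. For any other $\lambda$ and any $1\le r<1/(2\sqrt{\lambda(1-\lambda)})$, there are graphs of bounded degree with absorption time $e^{\Theta(n)}$ and fixation probability $e^{-\Theta(n)}$.
\end{abstract}

\section{Introduction}
Whether a new mutation spreads through a population depends on its fitness, and also on who is able to replace whom. Evolutionary graph theory models the second factor by placing one individual on each vertex of a graph~\cite{LHN05}, extending the well-mixed model of Moran~\cite{Mor58}. Residents have fitness $1$ and mutants have fitness $r$. The \emph{fixation probability} is the chance that the mutants eventually hold every vertex. The \emph{absorption time} is the expected number of steps until one of the two types has disappeared.

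Both quantities depend on the order of birth and death within a step. Under \emph{Birth--death (Bd)} updating, the whole population competes to reproduce, and the offspring displaces a random neighbor of the parent. Under \emph{death--Birth (dB)} updating, a random individual dies and its neighbors compete for the empty site. Brewster, Huang, Mitzenmacher, and Nowak~\cite{BHMN25a} studied the \emph{$\lambda$-mixed Moran process}, which uses Bd with probability $\lambda$ and dB with probability $1-\lambda$, independently in each step. Call a graph \emph{$\alpha$-almost regular} if its degrees are within a factor $\alpha$ of each other. For such graphs and fixed $r>1$ with $r\ge\alpha^2$, they proved absorption time $O_r(n^4)$ and fixation probability $\Omega_r(n^{-2})$. Their main theorem deduces the same bounds for $G(n,p)$ with $p=\omega(\log n/n)$ and any fixed $r>1$. Their first open problem asks for analogous bounds on general graphs.

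Our main result on random graphs (Theorem~\ref{thm:random}) replaces these bounds by sharp ones. It holds for $p\ge(1+\varepsilon)\ln n/n$; for $p\le(1-\varepsilon)\ln n/n$ the graph is disconnected with high probability. For fixed $r>1$ and all $\lambda$, the absorption time from a single mutant is $\Theta(n\log n)$. The fixation probability from a set $S$ is
\[
1-\prod_{u\in S}\frac1{1+(r-1)f_u}+o(1),
\qquad\text{where}\quad
f_u=\frac{(1-\lambda)d_u+\lambda d}{\lambda d_u+(1-\lambda)d},
\]
$d_u$ is the degree of $u$, and $d=(n-1)p$. In the range of $p$ treated in~\cite{BHMN25a}, this equals $1-r^{-|S|}+o(1)$. The theorem gives the order of the absorption time from every initial set, and it covers $r\le1$ as well.

For almost regular graphs (Theorem~\ref{thm:almost}), we improve the absorption time to $O_r(n^2)$ and the fixation probability to $\Omega_r(1)$. Both orders are optimal. When $\alpha\le2$, we also weaken the hypothesis $r\ge\alpha^2$ to $r\ge1+(\alpha-1)^3$.

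One would most like to have polynomial bounds with no assumption on the graph. We show that this is impossible, except at the three values $\lambda\in\{0,1/2,1\}$ where such bounds were already known (Theorem~\ref{thm:general}). For every other $\lambda$, and for
\[
1\le r<\frac1{2\sqrt{\lambda(1-\lambda)}},
\]
there are graphs of bounded degree with exponentially large absorption time and exponentially small fixation probability. So no fixed fitness advantage suffices for all $\lambda$. For $r$ close to $1$, three distinct degrees are enough, whereas two are not~\cite{BHMN25a}. We do not determine the exact range of $r$ in which the slowdown occurs.

Both sides of the picture come from the random walk that traces an individual's ancestry when $r=1$. For $\lambda\in\{0,1/2,1\}$, the bias of this walk along an edge is a power of the ratio of the two degrees, so the biases cancel along any path whose endpoints have equal degree. For other $\lambda$, the cancellation fails at third order in the degree differences. On random graphs this error is small enough that we can compute the stationary distribution and use it as a potential function. On a graph whose degrees repeatedly rise in small steps and fall in one large step, the error accumulates into a steady current.

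\paragraph{Related Work}
The closest work is~\cite{BHMN25a} and its companion~\cite{BHMN25b}. They prove polynomial bounds for $\lambda=1/2$, for graphs with at most two distinct degrees, and for almost regular graphs. We use their edge-by-edge drift method, and our weights $f_u$ have the form of their neutral fixation probabilities on graphs with two degrees. Mixed updating appears earlier in~\cite{ZKDH13,TPCN20}.

The pure Bd and dB processes have polynomial absorption time on all undirected graphs~\cite{DGMRSS14,DKPT22}. For Bd with $r\neq1$, the worst case is $n^{3+o(1)}$~\cite{GLR20}. D\'iaz, Goldberg, Richerby, and Serna~\cite{DGRS16} bounded the Bd absorption time on regular graphs in terms of the degree and the isoperimetric number, and showed that it can be exponential on \emph{directed} graphs. Kopfov\'a and Tkadlec~\cite{KT24} proved an $O(n^2)$ bound on regular graphs for Bd in the limit $r\to\infty$. Our treatment of small cuts is related to theirs and to the barriers of~\cite{GLR20}. Fixation probabilities on random graphs were determined by Adlam and Nowak~\cite{AN14} for Bd in the dense case, and by Frieze and Pegden~\cite{FP24} for pure Bd and pure dB near the connectivity threshold, where they depend on the local degrees. The effect behind our lower bound, in which mixing two unbiased rules creates a bias, is in the spirit of Parrondo's paradox~\cite{HA99}.

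\paragraph{Organization}
Section~\ref{sec:prelim} sets up notation and two basic lemmas. Section~\ref{sec:almost} treats almost regular graphs and random graphs, and Section~\ref{sec:general} treats general graphs. Section~\ref{sec:conclusion} lists open problems. The routine proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Models and Notation}
\paragraph{Graph notation.}
Throughout, $G=(V,E)$ is a connected simple undirected graph on $n\ge2$ vertices. Vertex $u$ has neighborhood $N(u)$ and degree $d_u$. The minimum and maximum degrees are $\delta$ and $\Delta$, so $G$ is $\alpha$-almost regular if $\Delta\le\alpha\delta$. For $S\subseteq V$, let $\bd(S)$ be the set of ordered pairs $(u,v)$ of adjacent vertices with $u\in S$ and $v\notin S$. Put
\[
y_v=\frac{|N(v)\cap S|}{d_v},\qquad
Q(S)=\sum_{v\in V}y_v(1-y_v),\qquad
B(S)=\frac{|\bd(S)|}{\Delta},\qquad
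k(S)=\min\{|S|,n-|S|\}.
\]
For weights $f:V\to\mathbb R$, we write $f(S)=\sum_{u\in S}f_u$ and $f_{\min}=\min_uf_u$. The letters $c,C$ denote positive constants that may change from line to line.

\paragraph{The mixed Moran process.}
Let $\mu=1-\lambda$. With probability $\lambda$, a step picks a vertex with probability proportional to fitness and copies its type to a uniformly random neighbor. With probability $\mu$, it picks a uniformly random vertex, which copies the type of a neighbor chosen with probability proportional to fitness. The mutant set after $t$ steps is $S_t$, and a step that changes it is a \emph{flip}. We write $\fp(S)$ and $T(S)$ for the fixation probability and the absorption time when $S_0=S$. Exchanging the two types replaces $r$ by $1/r$, $S$ by $V\setminus S$, and $\fp$ by $1-\fp$, and it preserves $T$. We therefore assume $r\ge1$ unless stated otherwise.

For adjacent $u,v$, let
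\[
q(u,v)=\frac{\mu}{d_u}+\frac{\lambda}{d_v}.
\]
When $r=1$, vertex $u$ copies $v$ with probability $q(u,v)/n$ in each step. For general $r$, let $m=1+(r-1)|S|/n$ and $m_v=1+(r-1)y_v$ be the mean fitness of the population and of $N(v)$. Both lie in $[1,r]$. For $(u,v)\in\bd(S)$, the probabilities that $v$ copies $u$ and that $u$ copies $v$ are $q^+_{uv}/n$ and $q^-_{uv}/n$, where
\begin{equation}\label{eq:rates}
q^+_{uv}=\frac{\lambda r}{m\,d_u}+\frac{\mu r}{m_vd_v},\qquad
q^-_{uv}=\frac{\lambda}{m\,d_v}+\frac{\mu}{m_ud_u}.
\end{equation}
Note that $q^+_{uv}\in[1/\Delta,\,r/\delta]$ and $q^-_{uv}\in[1/(r\Delta),\,1/\delta]$. We measure drift by
\[
\cL\phi(S)=n\,\E[\phi(S_{t+1})-\phi(S_t)\mid S_t=S].
\]

\subsection{Technical tools}
The first lemma separates the drift of a linear potential into a neutral part
\[
I_f(S)=\sum_{(u,v)\in\bd(S)}\bigl(f_v\,q(v,u)-f_u\,q(u,v)\bigr)
\]
and a nonnegative part due to selection. Both lemmas below are proved in Appendix~\ref{app:prelim}.

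\begin{lemma}[Drift]\label{lem:drift}
For nonnegative weights $f$ and $r\ge1$,
\[
\cL f(S)\ge I_f(S)+\Bigl(1-\frac1r\Bigr)\Biggl[\lambda\sum_{(u,v)\in\bd(S)}\min\Bigl\{\frac{f_v}{d_u},\frac{f_u}{d_v}\Bigr\}+\mu f_{\min}Q(S)\Biggr],
\]
with equality if $r=1$.
\end{lemma}

Let $\pi$ be the stationary distribution of the continuous-time walk on $G$ with jump rates $q(u,v)$. This is the usual dual walk of a voter model~\cite{HL75}. The terms for edges inside $S$ cancel in pairs, so
\begin{equation}\label{eq:pi}
I_\pi(S)=\sum_{u\in S}\sum_{v\in N(u)}\bigl(\pi_v\,q(v,u)-\pi_u\,q(u,v)\bigr)=0.
\end{equation}
Hence $\pi(S_t)$ is a martingale for $r=1$ and a submartingale for $r>1$. It follows that $\fp(S)\ge\pi(S)$, with equality for $r=1$, as also shown in~\cite{BHMN25a}.

Next, define
\[
g(a)=\frac{\mu a+\lambda}{\lambda a+\mu}\qquad(a>0).
\]
The value $g(a)$ lies between $a$ and $1/a$. Moreover $g(1/a)=1/g(a)$, and $q(u,v)/q(v,u)=g(d_v/d_u)$.

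\begin{lemma}[Cubic imbalance]\label{lem:cubic}
Let $d>0$. If $u,v$ are adjacent, $a=d_u/d$, and $b=d_v/d$, then
\[
g(a)\,q(u,v)-g(b)\,q(v,u)=\frac{\lambda\mu(\lambda-\mu)\,(a-b)(a-1)(b-1)}{d\,ab\,(\lambda a+\mu)(\lambda b+\mu)}.
\]
\end{lemma}

\section{Almost Regular Graphs and Random Graphs}\label{sec:almost}
In this section no constant depends on $n$, $\lambda$, or $S$.

Suppose $G$ is $\alpha$-almost regular. Let $z_v$ be the fraction of neighbors of $v$ whose type differs from that of $v$. Then $Q=\sum_vz_v(1-z_v)$ and $\sum_vd_vz_v=2|\bd(S)|$. Let $\rho_v/n$ be the probability that $v$ flips in the next step, and let $R=\sum_v\rho_v$. By~\eqref{eq:rates},
\begin{equation}\label{eq:compare}
\frac{z_v}{r\alpha}\le\rho_v\le r\alpha z_v,\qquad
\frac{2B}{r}\le R\le2r\alpha B,\qquad
Q\le2\alpha B,\qquad B\le k(S).
\end{equation}

Selection under dB contributes drift of order $Q$, which can be far smaller than the flip rate $R$. It even vanishes in the ``bad'' configurations of~\cite{BHMN25a}. We repair this by subtracting a small multiple of the cut size from the potential.

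\begin{theorem}\label{thm:tool}
Let $r>1$ and let $G$ be $\alpha$-almost regular. Suppose that some weights $f:V\to[1/C_0,C_0]$ satisfy $\cL f(S)\ge Q(S)/C_0$ for all $S$. Then the following hold for all $S$, with constants depending only on $r$, $\alpha$, and $C_0$.
\begin{enumerate}
\item[(a)] $\fp(S)\ge1-e^{-c|S|}$.
\item[(b)] $T(S)=O(n^2)$.
\item[(c)] If also $B(S')\ge k(S')/C_0$ for all $S'\subseteq V$, then $T(S)=O(n\log(n-|S|+1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
A flip at $v$ changes $B$ by $(d_v/\Delta)(1-2z_v)$. We claim that
\[
\rho_v\frac{d_v}{\Delta}(2z_v-1)\ge\frac{z_v}{2r\alpha^2}-8r\alpha\,z_v(1-z_v).
\]
If $z_v\ge3/4$, the left side is at least $z_v/(2r\alpha^2)$ by~\eqref{eq:compare}. If $z_v<3/4$, the left side is at least $-r\alpha z_v$ and the right side is at most $-r\alpha z_v$. Summing over $v$ and using $\sum_vz_v\ge2B$ gives $-\cL B\ge B/(r\alpha^2)-8r\alpha Q$. Therefore
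\[
\phi(S)=f(S)-\frac{B(S)}{8r\alpha C_0}
\qquad\text{satisfies}\qquad
\cL\phi\ge\frac{B}{8r^2\alpha^3C_0}\ge c_1R
\]
for a constant $c_1>0$.

Adding one mutant raises $\phi$ by an amount in $[1/(2C_0),2C_0]$. With $\Phi=\phi(V)$, we thus have $\phi(\varnothing)=0$, $\phi(S)=\Theta(|S|)$, and $\Phi-\phi(S)=\Theta(n-|S|)$. Conditioned on a flip, the increment $\xi$ of $\phi$ satisfies $\E\xi\ge c_1$ and $|\xi|\le2C_0$.

\paragraph{Part (a).}
For a small constant $\theta>0$ we have $\E e^{-\theta\xi}\le1-\theta c_1+4\theta^2C_0^2\le1$. So $e^{-\theta\phi(S_t)}$ is a supermartingale, and from any state
\begin{equation}\label{eq:drop}
\Pr(\phi\text{ ever drops by at least }x)\le e^{-\theta x}.
\end{equation}
Taking $x=\phi(S)$ proves (a).

\paragraph{Part (b).}
The expected total number of flips is at most $\Phi/c_1=O(n)$. Call $S$ \emph{quiet} if $|\bd(S)|<\delta/2$. In any other state, a step is a flip with probability $\Omega(1/n)$. So the expected number of steps spent in states that are not quiet is $O(n^2)$.

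Two distinct quiet sets differ in more than $\delta$ vertices. Indeed, their symmetric difference $X$ has $|\bd(X)|<\delta$, whereas $1\le|X|\le\delta$ would imply $|\bd(X)|\ge|X|(\delta-|X|+1)\ge\delta$. The expected number of distinct quiet sets visited is therefore $O(n/\delta)$.

Now let $S$ be a nonabsorbing quiet set. A step from $S$ is a flip with probability $\Omega(1/(n\Delta))$. Since $\E\xi>0$ and $1/(2C_0)\le|\xi|\le2C_0$, this flip raises $\phi$ with probability $\Omega(1)$. In that case, by~\eqref{eq:drop}, the process never returns to $S$ with probability $\Omega(1)$. Hence, given that $S$ is visited, the expected number of steps spent there is $O(n\Delta)$. Summing over the quiet sets gives $O(n/\delta)\cdot O(n\Delta)=O(n^2)$.

\paragraph{Part (c).}
Let $H(x)=\ln(x+M)-\ln(\Phi-x+M)$ on $[0,\Phi]$, where $M\ge4C_0$ is a large constant. Then $H'>0$ and $|H''|\le H'/M$. Also $H'(x')\le2H'(x)$ when $|x'-x|\le2C_0$. Taylor's theorem at $x=\phi(S)$ gives, conditioned on a flip,
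\[
\E[H(x+\xi)-H(x)]\ge H'(x)\Bigl(c_1-\frac{4C_0^2}{M}\Bigr)\ge\frac{c}{k(S)}.
\]
A flip has probability $\Omega(k(S)/n)$, so $H(\phi(S_t))$ gains $\Omega(1/n)$ per step in expectation until absorption. Its total gain is at most
\[
H(\Phi)-H(\phi(S))\le2\ln\Bigl(1+\frac{\Phi-\phi(S)}{M}\Bigr)=O(\log(n-|S|+1)).\qedhere
\]
\end{proof}

\begin{theorem}[Almost regular graphs]\label{thm:almost}
Fix $r>1$ and let $G$ be $\alpha$-almost regular. Suppose that either $r\ge\alpha^2$, or $\alpha\le2$ and $r\ge1+(\alpha-1)^3$. Then, for all $\lambda\in[0,1]$ and all $S$,
\[
T(S)=O_r(n^2)\qquad\text{and}\qquad\fp(S)\ge1-e^{-\Omega_r(|S|)}.
\]
\end{theorem}

\begin{proof}
We may increase $\alpha$ to the largest value that the relevant hypothesis allows, so that $\alpha$ depends only on $r$. It remains to find weights for Theorem~\ref{thm:tool}. The first two choices are those of~\cite{BHMN25a}. Write $\cL_\lambda$ to display the mixing parameter, and note that $\cL_\lambda$ is affine in $\lambda$.

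\paragraph{Case $r\ge\alpha^2$ and $\lambda\ge1/2$.}
Take $f\equiv1$. At $\lambda=1/2$ we have $I_f=0$, so Lemma~\ref{lem:drift} gives $\cL_{1/2}f\ge\frac12(1-1/r)B$. Also
\[
\cL_1f=\sum_{(u,v)\in\bd(S)}\frac{r-d_u/d_v}{m\,d_u}\ge\Bigl(1-\frac\alpha r\Bigr)B.
\]
Since $\cL_\lambda$ is a convex combination of $\cL_{1/2}$ and $\cL_1$, we get $\cL_\lambda f=\Omega(B)=\Omega(Q)$.

\paragraph{Case $r\ge\alpha^2$ and $\lambda\le1/2$.}
Take $f_u=d_u/\Delta$. Each boundary edge contributes $(rd_v/d_u-d_u/d_v)/(m\Delta)\ge0$ to $\cL_1f$. At $\lambda=0$ we have $I_f=0$, so $\cL_0f\ge(1-1/r)Q/\alpha$. Hence $\cL_\lambda f\ge\frac12\cL_0f=\Omega(Q)$.

\paragraph{Case $\alpha\le2$ and $r\ge1+(\alpha-1)^3$.}
Take $d=\sqrt{\delta\Delta}$ and $f_u=g(d_u/d)$. In the notation of Lemma~\ref{lem:cubic}, $a,b\in[\alpha^{-1/2},\alpha^{1/2}]$. Let $Z$ be the denominator in that lemma. Then
\[
\frac{f_u}{d_v}=\frac{a(\mu a+\lambda)(\lambda b+\mu)}{Z}\ge\frac{\alpha^{-3/2}}{Z},
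\]
and the same bound holds for $f_v/d_u$. Moreover $|a-b|\,|a-1|\,|b-1|\le\alpha^{-1/2}(\alpha-1)(\sqrt\alpha-1)^2$. Thus
\[
|f_u\,q(u,v)-f_v\,q(v,u)|\le\lambda\,\frac{\alpha(\alpha-1)^3}{(\sqrt\alpha+1)^2}\min\Bigl\{\frac{f_v}{d_u},\frac{f_u}{d_v}\Bigr\}.
\]
For $\alpha\le2$ we have $\alpha/(\sqrt\alpha+1)^2\le3/8$ and $1-1/r\ge(\alpha-1)^3/2$. So $I_f$ cancels at most three quarters of the Bd term in Lemma~\ref{lem:drift}, and
\[
\cL f\ge(1-1/r)f_{\min}(\lambda B/4+\mu Q)=\Omega(Q).\qedhere
\]
\end{proof}

\begin{remark}
The order $n^2$ is attained on the cycle for every $\lambda$. Starting from one mutant, the mutants always form an arc, so a step is a flip with probability $O_r(1/n)$. Fixation has probability $\Omega_r(1)$ and needs at least $n-1$ flips.
\end{remark}

We turn to $G(n,p)$. When $np=\Theta(\log n)$, the degree ratio is bounded away from $1$, so Theorem~\ref{thm:almost} does not apply for $r$ near $1$. We use the weights $\pi$ instead, and estimate them with the help of three properties proved in Appendix~\ref{app:random}.

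\begin{lemma}\label{lem:gnp}
Fix $\varepsilon>0$ and let $p\ge(1+\varepsilon)\ln n/n$. Put $d=(n-1)p$ and $x_u=d_u/d$. There is $C=C(\varepsilon)$ such that, with probability $1-o(1)$, the graph $G\sim G(n,p)$ is connected and satisfies:
\begin{enumerate}
\item[(R1)] $1/C\le x_u\le C$ for all $u$;
\item[(R2)] $\frac1d\sum_{v\in N(u)}|x_v-1|\le Cd^{-1/2}$ for all $u$;
\item[(R3)] apart from the simple eigenvalue $1$, all eigenvalues of the transition matrix $W$ of simple random walk have modulus at most $Cd^{-1/2}$.
\end{enumerate}
\end{lemma}

For the rest of the section, $G$ is any graph with these properties, and $f_u=g(x_u)$. Then $f_u=\Theta(1)$ and $f_u=1+O(|x_u-1|)$. Summing (R2) over $u$ and using (R1) gives $\sum_v|x_v-1|=O(nd^{-1/2})$. Hence $f(V)=(1+o(1))n$.

\begin{lemma}\label{lem:stationary}
Uniformly in $u$ and $\lambda$, we have $\pi_u=(1+o(1))f_u/n$.
\end{lemma}

\begin{proof}
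Let $\psi_u=\pi_u/f_u$ and $\psi_*=\max_u\psi_u$. For adjacent $u,v$, put $F(u,v)=f_uq(u,v)=\Theta(1/d)$, and define a stochastic matrix supported on the edges by
\[
P(u,v)=\frac{F(v,u)}{\sum_{v'\in N(u)}F(v',u)}.
\]
We show that $P$ almost fixes $\psi$, and that a short power of $P$ makes $\psi$ almost constant.

Stationarity says that $\psi_u\sum_vF(u,v)=\sum_v\psi_vF(v,u)$. By Lemma~\ref{lem:cubic},
\[
|F(u,v)-F(v,u)|\le C|x_u-1|\,|x_v-1|/d.
\]
Summing over $v\in N(u)$ with (R2), we obtain $|\psi_u-(P\psi)_u|\le\psi_*e_u$, where $e_u=C|x_u-1|d^{-1/2}$. A second use of (R2) gives $(Pe)_u=O(1/d)$ for all $u$. The same bound then holds for $P^je$ for all $j\ge1$. Telescoping,
\begin{equation}\label{eq:telescope}
|\psi_u-(P^L\psi)_u|\le C\psi_*\bigl(d^{-1/2}+L/d\bigr)\qquad\text{for all }L\ge1.
\end{equation}

Next, $F(v,u)=d^{-1}(\mu+\lambda/x_u)(1+O(|x_v-1|))$. With (R2), this implies
\[
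|P(u,v)-W(u,v)|\le C\bigl(|x_v-1|+d^{-1/2}\bigr)/d
\]
on every edge. The absolute row sums of $P-W$ are therefore $O(d^{-1/2})$, and its absolute column sums are $O(1)$. By the Schur test, $\|P-W\|_{2\to2}=O(d^{-1/4})$.

Let $\|h\|_*=\min_{s\in\mathbb R}\|h-s\mathbf1\|_2$. The matrix $W$ is self-adjoint for the degree-weighted inner product, so (R1) and (R3) give $\|Wh\|_*\le Cd^{-1/2}\|h\|_*$. Since $P\mathbf1=W\mathbf1=\mathbf1$, we conclude that $\|Ph\|_*\le d^{-1/5}\|h\|_*$ for large $n$.

Take $L=\lceil5\ln n/\ln d\rceil$. Then $\|P^L\psi\|_*\le\psi_*n^{-1/2}$, and $L/d=o(1)$ because $d\ge\ln n$. By~\eqref{eq:telescope}, all $\psi_u$ are within $o(\psi_*)$ of a common value. The identity $\sum_uf_u\psi_u=1$ shows that this value is $(1+o(1))/n$.
\end{proof}

\begin{theorem}[Random graphs]\label{thm:random}
Fix $\varepsilon>0$ and $r>0$, and let $p\ge(1+\varepsilon)\ln n/n$. With probability $1-o(1)$, the graph $G\sim G(n,p)$ satisfies the following for all $\lambda\in[0,1]$ and all $\varnothing\ne S\subsetneq V$. Here $f_u=g(d_u/d)$ and $d=(n-1)p$.
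\begin{enumerate}
\item If $r>1$, then $T(S)=\Theta(n\log(n-|S|+1))$ and $1-\fp(S)=e^{-\Theta(|S|)}$. Moreover,
\begin{equation}\label{eq:formula}
\fp(S)=1-\prod_{u\in S}\frac1{1+(r-1)f_u}+o(1).
\end{equation}
\item If $r=1$, then $T(S)=\Theta\bigl(n\,k(S)\log(n/k(S))\bigr)$ and $\fp(S)=(1+o(1))f(S)/n$.
\item If $r<1$, then $T(S)=\Theta(n\log(|S|+1))$ and $\fp(S)=e^{-\Theta(n-|S|)}$.
\end{enumerate}
The implied constants and the $o(1)$ terms depend only on $\varepsilon$ and $r$.
\end{theorem}

\begin{proof}
By (R1), $G$ is $\alpha$-almost regular with $\alpha=O(1)$. Let $\mathrm{vol}(S)=\sum_{u\in S}d_u$. Applying (R3) to the indicator of $S$ gives
\[
|\bd(S)|\ge(1-o(1))\,\frac{\mathrm{vol}(S)\,\mathrm{vol}(V\setminus S)}{\mathrm{vol}(V)}.
\]
With~\eqref{eq:compare}, both $B(S)$ and $R(S)$ are $\Theta(k(S))$. Also $n\pi_u=\Theta(1)$ by Lemma~\ref{lem:stationary}. The third statement follows from the first by exchanging types.

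\paragraph{Case $r>1$: orders of magnitude.}
By~\eqref{eq:pi} and Lemma~\ref{lem:drift},
\begin{equation}\label{eq:pidrift}
\cL(n\pi)\ge c(\lambda B+\mu Q)=\Omega(Q).
\end{equation}
Theorem~\ref{thm:tool} now gives the upper bounds on $T(S)$ and $1-\fp(S)$. By~\eqref{eq:rates}, each flip removes a mutant with conditional probability $\Omega(1)$, so $1-\fp(S)\ge e^{-C|S|}$.

To fixate, the process must visit a state with exactly $j$ residents for each $1\le j\le n-|S|$. It stays in the first such state for $n/R=\Omega(n/j)$ steps in expectation. Thus
\[
T(S)\ge\fp(S)\sum_{j=1}^{n-|S|}\frac{cn}{j}=\Omega(n\log(n-|S|+1)).
\]

\paragraph{Case $r>1$: the formula.}
Let $h(S)$ be the product in~\eqref{eq:formula}, and fix an integer $N$. If $|S|\ge N$, then both $h(S)$ and $1-\fp(S)$ are at most $e^{-cN}$.

Suppose $0<|S|<N$. Then $m=1+o(1)$, and $m_v=1+o(1)$ for all $v$. By (R2), $\sum_{v\in N(u)}1/d_v=x_u+o(1)$. Hence, for $u\in S$,
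\[
\sum_{v\in N(u)\setminus S}q^+_{uv}=r(\lambda+\mu x_u)+o(1),\qquad
\sum_{v\in N(u)\setminus S}q^-_{uv}=\mu+\lambda x_u+o(1).
\]
Gaining $v$ multiplies $h$ by $1/r+O(|x_v-1|)$, and these errors contribute $o(1)$ in total by (R2). Losing $u$ multiplies $h$ by $1+(r-1)f_u$. By the definition of $f_u$,
\[
\cL h(S)=h(S)\,(r-1)\sum_{u\in S}\bigl[f_u(\mu+\lambda x_u)-(\lambda+\mu x_u)\bigr]+o(1)=o(1).
\]

Let $\sigma$ be the first time at which $|S_t|\in\{0,N\}$. Before $\sigma$, all $y_v$ are at most $1/2$, so $Q\ge\frac12\sum_vy_v\ge1/(2\alpha)$. By~\eqref{eq:pidrift}, $\E\sigma=O(Nn)$, and hence $\E h(S_\sigma)=h(S)+o(1)$. Also $\E\,\fp(S_\sigma)=\fp(S)$. The functions $h$ and $1-\fp$ agree at $\varnothing$, so
\[
|1-\fp(S)-h(S)|\le e^{-cN}+o(1).
\]
As $N$ is arbitrary, \eqref{eq:formula} follows.

\paragraph{Case $r=1$.}
The formula for $\fp(S)=\pi(S)$ is Lemma~\ref{lem:stationary}. For the time, let $U(x)=-x\ln x-(1-x)\ln(1-x)$. In a nonabsorbing state $S$, the value $x=\pi(S)$ has $\min\{x,1-x\}=\Theta(k(S)/n)$. A flip changes it by some $\xi$ with $|\xi|=\Theta(1/n)$, so $|\xi|\le C\min\{x,1-x\}$. Therefore
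\[
U(x)+U'(x)\xi-U(x+\xi)=\Theta\Bigl(\frac{\xi^2}{x(1-x)}\Bigr)=\Theta\Bigl(\frac1{n\,k(S)}\Bigr).
\]
Here the upper bound follows from $\ln s\le s-1$, and the lower bound from Taylor's theorem with $U''(x)=-1/(x(1-x))$. A flip has probability $\Theta(k(S)/n)$, and $\pi(S_t)$ is a martingale. So $U(\pi(S_t))$ falls by $\Theta(n^{-2})$ per step in expectation until it reaches $0$ at absorption. This gives $T(S)=\Theta(n^2U(\pi(S)))$, which is the claimed order.
\end{proof}

For $r>1$, the fixation probability is $\Omega(1)$. Averaging $O(\eta^{-2})$ independent runs therefore estimates it within a factor $1\pm\eta$, with probability at least $3/4$. This takes $O(\eta^{-2}n\log n)$ simulated steps in expectation.

\section{General Graphs}\label{sec:general}
For $0<\lambda<1$, put $K=\max\{\lambda/\mu,\mu/\lambda\}$, so that $1/K\le g\le K$. We first show that slow absorption is possible only if some neutral fixation probability is small.

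\begin{theorem}\label{thm:upper}
For every graph, every $\lambda\in[0,1]$, every $r>0$, and every $S$, we have $T(S)\le n\Delta/\pi_{\min}^2$. If $\lambda\in\{0,1/2,1\}$, then $\pi_{\min}\ge n^{-2}$. If $0<\lambda<1$, then $\pi_{\min}\ge K^{-n}/n$.
\end{theorem}

\begin{proof}
We may assume $r\ge1$, so that $\pi(S_t)$ is a submartingale in $[0,1]$. Before absorption, it moves by at least $\pi_{\min}$ with probability at least $1/(n\Delta)$. Its square thus gains at least $\pi_{\min}^2/(n\Delta)$ per step in expectation, which proves the time bound.

For $\lambda=0,1/2,1$, detailed balance shows that $\pi_u$ is proportional to $d_u$, $1$, and $1/d_u$, respectively. For $0<\lambda<1$, sort the vertices by decreasing $\pi$, and let $X$ consist of the first $j<n$. By~\eqref{eq:pi}, some $(u,v)\in\bd(X)$ has $\pi_uq(u,v)\le\pi_vq(v,u)$, and so $\pi_u\le K\pi_v$. Consecutive values in the sorted list therefore differ by a factor of at most $K$, and the first value is at least $1/n$.
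\end{proof}

We now construct graphs on which the exponential bound is attained. They consist of layers whose degrees follow a sawtooth pattern, so that ancestral lines drift away from a central layer. Mutants are then unable to travel outward.

\begin{theorem}[Ratchets]\label{thm:ratchet}
Fix $\lambda\notin\{0,1/2,1\}$, a rational $x>1$, and an integer $J\ge2$. Define $\Gamma>0$ by
\[
\Gamma^{J+1}=\Bigl(\frac{Kx+1}{x+K}\Bigr)^{J}\,\frac{x^J+K}{Kx^J+1}.
\]
Suppose that $\Gamma>1$ and $1\le r<\frac12(\Gamma^{1/2}+\Gamma^{-1/2})$. Then there is an infinite family of connected $x^J$-almost regular graphs, with degrees in a fixed set of $J+1$ integers, each containing vertices $u,u'$ such that
\[
\fp(\{u\})=e^{-\Omega(n)}\qquad\text{and}\qquad T(\{u'\})=e^{\Omega(n)}.
\]
\end{theorem}

\begin{proof}
Constants in this proof may depend on $\lambda,r,x,J$. Choose $1<\beta<\sqrt\Gamma$ such that
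\[
m_0:=\frac{1+\beta^2}{2\beta r}>1.
\]

\paragraph{The graph.}
For $i\ge0$, let $D_i=x^{\pm(i\bmod(J+1))}$, with the plus sign if $\lambda<1/2$ and the minus sign otherwise. In both cases, the product of $g(D_{i+1}/D_i)$ over a period is $\Gamma^{J+1}$. Put $q_{i,j}=\mu/D_i+\lambda/D_j$, so that $q_{i,i+1}/q_{i+1,i}=g(D_{i+1}/D_i)$. It follows that the positive solutions of the recurrence $e_iq_{i,i+1}=\Gamma e_{i-1}q_{i,i-1}$ have period $J+1$. Since $\beta^2<\Gamma$, we can perturb one of them to a positive rational sequence with the same period such that
\begin{equation}\label{eq:bias}
e_i\,q_{i,i+1}\ge\beta^2e_{i-1}\,q_{i,i-1}\qquad(i\ge1).
\end{equation}
This inequality is unaffected by rescaling all $D_i$ or all $e_i$.

Let $\ell$ be a large integer, and let $A\ge2$ be an integer constant to be chosen. The graph has layers $V_i$ for $-\ell\le i\le A\ell$, and vertices of $V_i$ have degree $D_{|i|}$. For $i\ge0$ there are $e_i$ edges between $V_i$ and $V_{i+1}$, and $e_i$ edges between $V_{-i}$ and $V_{-i-1}$, whenever both layers exist. There are no other edges. The edges between two layers are spread evenly over the vertices of each.

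Such a graph exists after rescaling. The number of neighbors that a vertex needs in an adjacent layer is one of
\[
\frac{D_ie_i}{e_{i-1}+e_i},\qquad\frac{D_ie_{i-1}}{e_{i-1}+e_i},\qquad\frac{D_0}2,\qquad D_i,
\]
where the last two apply to the central layer and the end layers. By periodicity these are finitely many rationals, so we can rescale the $D_i$ to make them all integers. The size of $V_i$ must be its number of incident edges divided by $D_{|i|}$. We rescale the $e_i$ to make all possible sizes integers that are at least $\max_iD_i$. Finally, suppose each vertex of one layer needs $a$ neighbors in an adjacent layer of size $N$. Number the vertices of each layer from $0$, and join vertex $j$ to the vertices $ja,\dots,ja+a-1$ modulo $N$. This gives a simple biregular graph between the two layers.

Let $G$ be any connected component of the result, and restrict the layers to $G$. Every vertex has neighbors in each adjacent layer, so $G$ meets all layers. Each layer has at most $C_1$ vertices, where $C_1$ is independent of $A$ and $\ell$. Hence $A\ell\le n\le C_1((A+1)\ell+1)$. We choose $A$ so that $1+2C_1(r-1)/A\le m_0$. Then $n=\Theta(\ell)$, and
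\begin{equation}\label{eq:meanfit}
m\le m_0\qquad\text{whenever }S\subseteq\textstyle\bigcup_{i<\ell}V_i.
\end{equation}

\paragraph{The potential.}
For $u\in V_i$, define
\[
w_u=\prod_{j=0}^{|i|-1}g(D_{j+1}/D_j),\qquad h_u=\beta^{-|i|},\qquad f_u=w_uh_u.
\]
Then $w_uq(u,v)=w_vq(v,u)$ on every edge, and $w_u=\Theta(\Gamma^{|i|})$. In particular, $f_u=\Omega(\beta^\ell)$ on $V_{-\ell}\cup V_\ell$.

Let $u\in V_i$ with $|i|<\ell$. By~\eqref{eq:bias}, a fraction at least $\beta^2/(1+\beta^2)$ of the total rate $\sum_vq(u,v)$ leads away from the central layer. For $i=0$ the fraction is $1$. Therefore
\begin{equation}\label{eq:super}
\sum_{v\in N(u)}q(u,v)h_v\le\frac{2\beta}{1+\beta^2}\,h_u\sum_{v\in N(u)}q(u,v)=\frac{h_u}{rm_0}\sum_{v\in N(u)}q(u,v).
\end{equation}

We next bound the drift of the indicator $s_v$ of $v\in S$. Since $m,m_v,r\ge1$,
\begin{align*}
\cL s_v&=\mu\Bigl(\frac{ry_v}{m_v}-s_v\Bigr)+\sum_{u\in N(v)}\frac{\lambda}{m\,d_u}\bigl(rs_u(1-s_v)-s_v(1-s_u)\bigr)\\
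&\le\sum_{u\in N(v)}\Bigl(\frac\mu{d_v}+\frac\lambda{m\,d_u}\Bigr)(rs_u-s_v)
\le\sum_{u\in N(v)}q(v,u)\Bigl(rs_u-\frac{s_v}m\Bigr).
\end{align*}
Consequently, any nonnegative weights $\tilde f$ satisfy
\begin{equation}\label{eq:linear}
\cL\tilde f(S)\le\sum_{u\in S}\ \sum_{v\in N(u)}\Bigl(r\tilde f_v\,q(v,u)-\frac{\tilde f_u\,q(u,v)}{m}\Bigr).
\end{equation}
For $\tilde f=f$, we have $f_vq(v,u)=w_uq(u,v)h_v$. By~\eqref{eq:super}, the inner sum in~\eqref{eq:linear} is then nonpositive whenever $u\in V_i$ with $|i|<\ell$ and $m\le m_0$.

\paragraph{Fixation probability.}
Start with one mutant $u\in V_0$, so that $f(S_0)=1$. By~\eqref{eq:meanfit} and~\eqref{eq:linear}, $f(S_t)$ is a nonnegative supermartingale until a mutant enters $V_{-\ell}\cup V_\ell$. This therefore happens with probability $O(\beta^{-\ell})$. It must happen before fixation, so $\fp(\{u\})=e^{-\Omega(n)}$.

\paragraph{Absorption time.}
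Start with one mutant $u'\in V_{-\ell}$, and let $t=\lfloor\beta^{\ell/2}\rfloor$. We show that both types are present at time $t$ with probability $\Omega(1)$.

Let $\sigma$ be the first time a mutant enters $V_\ell$. Let $f^+$ equal $f$ on the layers $i\ge0$, and $0$ elsewhere. Before $\sigma$, only mutants in $V_{-1}$ can contribute a positive term to~\eqref{eq:linear}, so $\cL f^+\le C$. Since $f^+(S_0)=0$, we have $\E f^+(S_{\min\{t,\sigma\}})\le Ct$. Markov's inequality gives $\Pr(\sigma\le t)=O(t\beta^{-\ell})=o(1)$.

Let $w^-$ equal $w$ on the layers $i<0$, and $0$ elsewhere. Only the edges between $V_{-1}$ and $V_0$ contribute to $I_{w^-}$, so $\cL w^-\ge-C$ by Lemma~\ref{lem:drift}. Both $w^-(S_0)$ and $w^-(V)$ are $\Theta(\Gamma^\ell)$. Hence
\[
\Pr(S_t\ne\varnothing)\ge\frac{\E\,w^-(S_t)}{w^-(V)}\ge\frac{w^-(S_0)-Ct}{w^-(V)}=\Omega(1).
\]
If $S_t\neq\varnothing$ and $\sigma>t$, the process is not absorbed at time $t$. Thus $T(\{u'\})=\Omega(t)=e^{\Omega(n)}$.
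\end{proof}

Letting $x$ and $J$ grow gives the classification announced in the introduction.

\begin{theorem}[General graphs]\label{thm:general}
Fix $\lambda\in[0,1]$.
\begin{enumerate}
\item If $\lambda\in\{0,1/2,1\}$, then on all graphs the absorption time is polynomial in $n$ for all $r>0$, and $\fp(S)\ge n^{-2}$ for all $r\ge1$ and $S\neq\varnothing$.
\item Otherwise, for each fixed $r$ with $1\le r<1/(2\sqrt{\lambda(1-\lambda)})$, there is an infinite family of connected graphs of bounded degree with
\[
\max_uT(\{u\})=e^{\Theta(n)}\qquad\text{and}\qquad\min_u\fp(\{u\})=e^{-\Theta(n)}.
\]
This range of $r$ is a nondegenerate interval.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement was known~\cite{DGMRSS14,DKPT22,BHMN25a}. It also follows from Theorem~\ref{thm:upper} and $\fp(S)\ge\pi(S)$. The same two facts give $T(S)\le e^{O(n)}$ and $\fp(\{u\})\ge e^{-O(n)}$ in the second statement.

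For the matching bounds, note that $\Gamma\to K^{(J-1)/(J+1)}$ as $x\to\infty$. So $\Gamma$ can be made arbitrarily close to $K>1$. Since $\frac12(K^{1/2}+K^{-1/2})=1/(2\sqrt{\lambda\mu})>1$, Theorem~\ref{thm:ratchet} applies for suitable $J$ and $x$.
\end{proof}

By exchanging types, the worst-case absorption time is also exponential for $2\sqrt{\lambda(1-\lambda)}<r<1$. The construction further shows that Theorem~\ref{thm:almost} needs a hypothesis relating $r$ to $\alpha$, and that for large $\alpha$ this hypothesis must be polynomial.

\begin{corollary}\label{cor:three}
In each of the following cases, the absorption time is $e^{\Omega(n)}$ on some family of $\alpha$-almost regular graphs with three distinct degrees.
\begin{enumerate}
\item $\alpha>1$ and $\lambda\notin\{0,1/2,1\}$ are arbitrary, and $r\ge1$ is close enough to $1$.
\item $1\le r\le\alpha^{1/12}/3$, and $\lambda$ is chosen suitably in terms of $\alpha$.
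\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:ratchet} with $J=2$ and a rational $1<x\le\sqrt\alpha$. Then $\Gamma>1$, because
\[
(Kx+1)^2(x^2+K)-(x+K)^2(Kx^2+1)=K(K-1)(x-1)^3(x+1)>0.
\]
This proves the first case. For the second, choose $\lambda$ so that $K=x$. Then $\Gamma^3\ge(x/2)^2/x=x/4$, so $\frac12\Gamma^{1/2}\ge\frac12(x/4)^{1/6}$. This exceeds $\alpha^{1/12}/3$ when $x$ is close enough to $\sqrt\alpha$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}
On random graphs above the connectivity threshold, the mixing parameter does not affect the order of the absorption time. On general graphs it decides whether a polynomial bound exists at all. The following questions remain open.
\begin{enumerate}
\item Fix $\lambda\notin\{0,1/2,1\}$. Is there a finite $r_0(\lambda)$ such that every $r>r_0(\lambda)$ gives polynomial absorption time on all graphs? We expect so, but have no proof. Theorem~\ref{thm:general} shows that $r_0(\lambda)\ge1/(2\sqrt{\lambda(1-\lambda)})$ is necessary.
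\item What is the least $r$ that guarantees polynomial absorption time on $\alpha$-almost regular graphs for all $\lambda$? For large $\alpha$, it lies between $\alpha^{1/12}/3$ and $\alpha^2$.
\item Theorem~\ref{thm:general} rules out direct simulation as a polynomial-time approximation method on general graphs, but it is not a hardness result. Can another algorithm approximate the fixation probability efficiently when $r>1$?
\end{enumerate}

\appendix
\section{Proofs for Preliminaries}\label{app:prelim}
\begin{proof}[Proof of Lemma~\ref{lem:drift}]
We have $\cL f(S)=\sum_{(u,v)\in\bd(S)}(q^+_{uv}f_v-q^-_{uv}f_u)$. Subtract $I_f(S)$ and collect the dB terms by vertex. A resident $v$ contributes $\mu f_vy_v(r/m_v-1)$, and a mutant $v$ contributes $\mu f_v(1-y_v)(1-1/m_v)$. Both expressions equal $\mu(r-1)f_vy_v(1-y_v)/m_v$. Hence
\[
\cL f(S)-I_f(S)=\lambda\sum_{(u,v)\in\bd(S)}\Bigl[\Bigl(\frac rm-1\Bigr)\frac{f_v}{d_u}+\Bigl(1-\frac1m\Bigr)\frac{f_u}{d_v}\Bigr]+\mu\sum_{v\in V}\frac{r-1}{m_v}f_vy_v(1-y_v).
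\]
The coefficients $r/m-1$ and $1-1/m$ are nonnegative, and their sum is $(r-1)/m\ge1-1/r$. Likewise $(r-1)/m_v\ge1-1/r$. The right side vanishes when $r=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
Since $q(u,v)=(\lambda a+\mu b)/(d\,ab)$, the numerator of the left side over the stated denominator is
\[
(\mu a+\lambda)(\lambda b+\mu)(\lambda a+\mu b)-(\mu b+\lambda)(\lambda a+\mu)(\lambda b+\mu a).
\]
This polynomial has total degree at most three. As $\lambda+\mu=1$, it vanishes when $a=b$, when $a=1$, and when $b=1$. It is therefore a constant multiple of $(a-b)(a-1)(b-1)$. The coefficient of $a^2b$ is $\lambda^2\mu-\lambda\mu^2$, which identifies the constant.
\end{proof}

\section{Properties of Random Graphs}\label{app:random}
\begin{proof}[Proof of Lemma~\ref{lem:gnp}]
For large $n$ we have $d\ge(1+\varepsilon/2)\ln n$. The Chernoff bounds show that $d_u\le sd$ (for $s<1$) and $d_u\ge sd$ (for $s>1$) each have probability at most $\exp(-d(1-s+s\ln s))$. Taking $s$ small in the first bound and large in the second makes both $o(1/n)$. A union bound proves (R1), say with constant $C_1$.

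For (R2), fix $u$ and condition on $N(u)=X$, where $|X|\le C_1d$. For $v\in X$, the conditional mean of $d_v$ is $1+(n-2)p$, which is within $1$ of $d$. Fix signs $\sigma_v\in\{\pm1\}$ for $v\in X$. The sum $\sum_{v\in X}\sigma_v(d_v-\E d_v)$ is a sum of independent centered variables, one for each pair of vertices that meets $X$ and avoids $u$. Each variable is bounded by $2$ in absolute value, and the total variance is at most $4C_1d^2$. By Bernstein's inequality, the sum exceeds $Ad^{3/2}$ with probability at most
\[
\exp\Bigl(-\frac{A^2d}{8C_1+2A}\Bigr).
\]
There are at most $n2^{C_1d}\le e^{(1+C_1)d}$ choices of $u$ and of the signs. For a large constant $A$, a union bound shows that with probability $1-o(1)$, every $u$ has $\sum_{v\in N(u)}|d_v-d|\le Ad^{3/2}+C_1d$. Dividing by $d^2$ gives (R2).

For (R3) we use Theorem~1.1 of Hoffman, Kahle, and Paquette~\cite{HKP21}. It implies that, for fixed $\gamma>0$ and $p\ge(1/2+\gamma)\ln n/n$, with probability $1-o(1)$ all nonzero eigenvalues of the normalized Laplacian of the giant component of $G(n,p)$ are within $C(\gamma)d^{-1/2}$ of $1$. In our range of $p$, the graph is connected with probability $1-o(1)$. Its normalized Laplacian is similar to $I-W$, so (R3) follows.
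\end{proof}

\end{document}
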